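\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\Oc{\mathcal{O}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Nc{\mathcal{N}}
\def\Qc{\mathcal{Q}}
\def\Tc{\mathcal{T}}
\def\Zc{\mathcal{Z}}
\def\af{\mathfrak{a}}
\def\bfr{\mathfrak{b}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\title{A B\'ezout Bound for the Regularity of Ideals of Dimension Two via Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Castelnuovo--Mumford regularity of a homogeneous ideal defining a projective scheme of dimension one exceeds the B\'ezout number of its equations by at most a term linear in their degrees. The B\'ezout number can be replaced by the degree of a residual curve, and the estimate is then optimal up to the linear term, in every codimension at least two. The ideal need not be reduced or saturated, and the characteristic is arbitrary.
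\end{abstract}

\section{Introduction}

The regularity of a homogeneous ideal $I$ in a polynomial ring $S$ controls the degrees of its syzygies, the degree from which it is saturated, and the degrees in its reverse lexicographic Gr\"obner basis in generic coordinates \cite{BS87}. Estimating it from the degrees of the generators is therefore a basic question of effective algebraic geometry. Surveys are given in \cite{BM93} and \cite{Ch07}.

\medskip

In general the answer is doubly exponential in the number of variables \cite{MM82,BM93,CS05}. Bounds that are linear in the degrees hold when $\dim(S/I)\leq 1$, see \cite{Ch07}. Linear bounds for the saturation of $I$ are also known in characteristic zero under hypotheses on the singularities \cite{BEL91,CU02}. Without such hypotheses, linear behaviour stops at $\dim(S/I)=2$, that is, at ideals of curves.

\medskip

This case was studied by Chardin and Fall \cite{CF05}, who improved the estimate of Caviglia and Sbarra \cite{CS05}. Chardin, Fall and Nagel extended the method to modules \cite{CFN08}. For ideals of a fixed codimension $c$ generated in degree at most $d$, these bounds have order $d^{c+1}$. Examples of large regularity were built by Caviglia \cite{Ca04} and, by linkage from monomial curves, in \cite{CD03} and \cite{CF05}. They come close to the upper bounds but do not meet them. For $c=2$, for instance, the ideals of \cite{Ca04} have regularity $d^2-1$, whereas \cite[Example 3.6]{CFN08} gives the bound $3d^3$.

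\medskip

Our purpose is to close this gap in every codimension, with a bound that has leading coefficient one and takes each degree into account separately. The setting is the following. Let $\kk$ be a field, let $S=\kk[X_0,\ldots,X_{c+1}]$ with $c\geq 1$, and let $I\subset S$ be a homogeneous ideal with $\dim(S/I)=2$. We suppose that
\begin{itemize}
\item $f_1,\ldots,f_c\in I$ is a regular sequence of forms of degrees $d_1,\ldots,d_c$,
\item $I$ is generated in degree at most $d:=d_c$.
\end{itemize}
We put
\begin{equation}\label{notation}
\sigma:=\sum_{i=1}^c(d_i-1),\qquad \delta:=d_1\cdots d_c-\deg(S/I).
\end{equation}
Thus $\sigma$ is the regularity of the complete intersection $S/(f_1,\ldots,f_c)$, and $\delta$ is the degree of the curve residual to $I$ in it. We will prove that
$$\reg(S/I)\leq \max\{\delta,d\}+\sigma+d-2,$$
and we will construct ideals with $\reg(S/I)\geq\delta+d-2$. As a consequence, the largest regularity in codimension $c\geq2$ and degree $d\geq 2$ lies between $d^c/(8c^3)$ and $d^c+(c+1)(d-1)$. We will also show that the residual curve has regularity at most $\delta+\sigma$. This is an analogue, up to the linear term, of the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP83}, for a curve which may be non-reduced.

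\medskip

Section \ref{slope} establishes an inequality for globally generated sheaves on an arbitrary complete intersection curve. In Section \ref{koszul} we show that large regularity forces the sheaf of syzygies of $I$ to have a very negative quotient, and we bound this quotient by means of that inequality. The examples are in Section \ref{examples}.

\section{The slope of a complete intersection}\label{slope}

We start with Artinian rings. If $M\neq0$ is a graded vector space of finite dimension, we define its average degree by
$$\av(M):=\frac{1}{\dim M}\sum_j j\dim M_j .$$

\begin{proposition}\label{artin}
Let $A=\kk[Y_1,\ldots,Y_c]/(g_1,\ldots,g_c)$, where the $g_i$ form a regular sequence of forms of degrees $e_i$, and let $\tau=\sum_i(e_i-1)$. Then every non-zero graded ideal of $A$ has average degree at least $\tau/2$, and every non-zero graded quotient of $A$ has average degree at most $\tau/2$.
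\end{proposition}

\begin{proof}
The Hilbert function of $A$ is symmetric, so $\av(A)=\tau/2$ and the two assertions are equivalent. We prove the first one.

Assume that $\kk$ has characteristic $p>0$. Let $\varepsilon\geq0$ be the maximum of $\tau/2-\av(\af)$ over all non-zero graded ideals $\af$ of $A$. It exists because only finitely many Hilbert functions occur. Choose an ideal $\af=\bfr/(g_1,\ldots,g_c)$ attaining it, and set
$$A':=\kk[Y]/(g_1^p,\ldots,g_c^p),\qquad \af':=\bfr^{[p]}A',\qquad \tau':=p\tau+c(p-1),$$
where $\bfr^{[p]}$ is generated by the $p$-th powers of the elements of $\bfr$. We estimate $\av(\af')$ in two ways.

The Frobenius endomorphism of $\kk[Y]$ is flat. Hence it transforms a graded composition series of $\af$, with factors $\kk(-j)$, into a filtration of $\af'$ with factors $\bigl(\kk[Y]/(Y_1^p,\ldots,Y_c^p)\bigr)(-pj)$. It follows that
\begin{equation}\label{frob1}
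\av(\af')=p\av(\af)+\frac{c(p-1)}2=\frac{\tau'}2-p\varepsilon .
\end{equation}

Next, order the set $\{0,\ldots,p-1\}^c$ lexicographically. For $\alpha$ in this set, let $A'_{\geq\alpha}$ (resp.~$A'_{>\alpha}$) be the ideal of $A'$ generated by the products $g^\beta$ with $\beta\geq\alpha$ (resp.~$\beta>\alpha$). The quotient $A'_{\geq\alpha}/A'_{>\alpha}$ is generated by $g^\alpha$ and is killed by all the $g_i$. There are $p^c$ such quotients and $\dim A'=p^c\dim A$, so each of them is isomorphic to $A(-\sum_i\alpha_ie_i)$. The filtration induced on $\af'$ therefore has factors $\af_\alpha(-\sum_i\alpha_ie_i)$, where the $\af_\alpha$ are graded ideals of $A$. Put $n_\alpha=\dim\af_\alpha$.

Multiplication by $g_i$ shows that $\af_\alpha$ can only grow when $\alpha_i$ is increased by one. By pairing the values $\alpha_i$ and $p-1-\alpha_i$ we get
$$\sum_\alpha n_\alpha\alpha_i\geq\frac{p-1}2\sum_\alpha n_\alpha\qquad(i=1,\ldots,c).$$
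Moreover, $\av(\af_\alpha)\geq\tau/2-\varepsilon$ whenever $\af_\alpha\neq0$. Since $\sum_ie_i=\tau+c$, we obtain
\begin{equation}\label{frob2}
\av(\af')\geq\frac{p-1}2(\tau+c)+\frac\tau2-\varepsilon=\frac{\tau'}2-\varepsilon .
\end{equation}
By \eqref{frob1} and \eqref{frob2} we have $p\varepsilon\leq\varepsilon$, so $\varepsilon=0$.

Now assume that $\kk$ has characteristic zero, and let $\af=\bfr/(g_1,\ldots,g_c)$ be any graded ideal. The $g_i$ and a set of homogeneous generators of $\bfr$ containing them are defined over a finitely generated $\ZZ$-algebra $\Lambda\subset\kk$. By generic freeness, after inverting an element of $\Lambda$, the quotients of $\Lambda[Y]$ by these two sets of forms are free over $\Lambda$. Reduction modulo a maximal ideal of $\Lambda$ then preserves both Hilbert functions. In particular the $g_i$ remain a regular sequence. The residue field is finite, so the first case applies.
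\end{proof}

\begin{remark}
When $A$ has the strong Lefschetz property, Proposition \ref{artin} follows from it at once. We do not use this property, which can fail in positive characteristic. That Frobenius multiplies instability by $p$ is a familiar idea in the theory of vector bundles. A different semistability property of complete intersections, concerning their Hilbert points, is proved in \cite{Fe17}.
\end{remark}

Regularity and degree do not change under extension of the ground field. From here to the end of Section \ref{koszul} we therefore take $\kk$ algebraically closed. If $\Gc$ is a coherent sheaf of dimension at most one on $\PP^{c+1}=\Proj(S)$, we define $\deg(\Gc)$ by
$$\chi(\Gc(t))=\deg(\Gc)\,t+\chi(\Gc).$$
We call $\Gc$ \emph{pure} if it has no non-zero subsheaf with finite support.

\begin{proposition}\label{curve}
Let $B\subset\PP^{c+1}$ be the scheme defined by a regular sequence of $c$ forms of degrees $e_i$. Put $\tau=\sum_i(e_i-1)$ and $\mu=1-\tau/2$. Then $\chi(\Oc_B)=\mu\deg(B)$, and
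\begin{enumerate}
\item[(i)] $\chi(\Gc)\geq\mu\deg(\Gc)$ for every globally generated coherent $\Oc_B$-module $\Gc$,
\item[(ii)] $\chi(\Gc)\leq-\mu\deg(\Gc)$ for every coherent subsheaf $\Gc$ of $\omega_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_B$ be the coordinate ring of $B$. Choose linear forms $x,y$ that form a regular sequence on it, and put $A=S_B/(x,y)$. The ring $S_B$ is free over $\kk[x,y]$, so $\chi(\Oc_B)=\sum_j(1-j)\dim A_j=\mu\deg(B)$.

To prove (i), filter $\Gc$ by adding generating sections one at a time. The factors are quotients of $\Oc_B$ and both sides of the inequality are additive, so we may assume that $\Gc=\Oc_{B'}$ with $B'\subset B$. Dividing by a subsheaf with finite support does not increase $\chi$ and preserves the degree. So we may also assume that $\Oc_{B'}$ is pure, of degree $m\geq1$.

The coordinate ring $S_{B'}$ is then a torsion-free $\kk[x,y]$-module of rank $m$. Let $N$ be the quotient of $S_{B'}/(y)$ by its $\kk[x]$-torsion. It is a free $\kk[x]$-module of rank $m$, say with a homogeneous basis of degrees $b_1,\ldots,b_m$. As $N/xN$ is a graded quotient of $A$, Proposition \ref{artin} gives $\sum_i b_i\leq m\tau/2$.

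Lift this basis to homogeneous elements of $S_{B'}$. The lifts are independent over $\kk[x,y]$: a non-trivial relation, divided by the highest possible power of $y$, would reduce to a non-trivial relation in $N$. Thus $S_{B'}$ contains $\bigoplus_i\kk[x,y](-b_i)$. Comparing Hilbert polynomials, we find
$$\chi(\Oc_{B'})\geq\sum_{i=1}^m(1-b_i)\geq\mu m .$$

For (ii), recall that $\omega_B=\Oc_B(\tau-2)=\Oc_B(-2\mu)$. Hence $\chi(\omega_B)=-\mu\deg(B)$. The sheaf $(\omega_B/\Gc)(2\mu)$ is a quotient of $\Oc_B$, so (i) gives $\chi(\omega_B/\Gc)\geq-\mu\deg(\omega_B/\Gc)$. The claim follows by subtraction.
\end{proof}

\section{The Koszul complex}\label{koszul}

We return to the ideal $I$ and to the notation \eqref{notation}. We denote by $\mm$ the ideal $(X_0,\ldots,X_{c+1})$. Recall that $\reg(M)=\max\{t+i : H^i_\mm(M)_t\neq0\}$ and that $\reg(I)=\reg(S/I)+1$.

The syzygies will be taken on the surface cut out by the first $c-1$ equations. Set
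$$R:=S/(f_1,\ldots,f_{c-1}),\qquad W:=\Proj(R),\qquad Z:=\Proj(S/I)\subset W,$$
and let $\Ic\subset\Oc_W$ be the ideal sheaf of $Z$. The ring $R$ is a complete intersection of dimension three. Therefore (see \cite[\S3.5--3.6]{BH})
\begin{equation}\label{lc}
H^i_\mm(R)=0\ \text{ for } i\neq3,\qquad H^3_\mm(R)_t=0\ \text{ for } t>\sigma-d-2 .
\end{equation}

Let $g_1,\ldots,g_r$ be a basis of $(IR)_d$. Let $K_\bullet$ be its Koszul complex over $R$, so that $K_i$ is a sum of copies of $R(-id)$, and let $H_i$ be the homology modules. They are killed by the $g_j$, so they have dimension at most two. Since $I$ is generated in degree at most $d$, the surjection $H_0\to S/I$ is an isomorphism in all degrees $\geq d$. The sheaf $\Zc$ of syzygies is defined by the exact sequence
\begin{equation}\label{syz}
0\to\Zc\to\Oc_W(-d)^r\to\Ic\to0 .
\end{equation}
The sheaf $\Hc$ associated to $H_1$ is a quotient of $\Zc$ and is killed by $\Ic$.

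\subsection{Reduction to the first homology module}

The following lemma comes from a standard comparison of spectral sequences. For related arguments see \cite{GLP83} and \cite{Ch07}, and see \cite[\S3.2]{BD07} for a version over a hypersurface ring.

\begin{lemma}\label{spectral}
We have $H^2_\mm(S/I)_t=0$ for $t>\sigma-2$, and $H^1_\mm(S/I)_t=0$ for $t>\sigma+d-2$. For $t>\sigma+2d-2$ there is an injection
$$H^0_\mm(S/I)_t\hookrightarrow H^1(W,\Hc(t)).$$
\end{lemma}

\begin{proof}
Consider the double complex obtained by tensoring $K_\bullet$ with the \v{C}ech complex of $\mm$. By \eqref{lc}, its total cohomology in cohomological degree $j$ is a subquotient of $H^3_\mm(K_{3-j})$. It therefore vanishes in internal degrees $t>\sigma-2+(2-j)d$.

The other spectral sequence has the modules $H^p_\mm(H_q)$ on its second page, in total degree $p-q$. These vanish for $p>2$, so the only differentials that can be non-zero are the maps $H^0_\mm(H_q)\to H^2_\mm(H_{q+1})$. Hence $H^2_\mm(H_0)$, $H^1_\mm(H_0)$ and the kernel of $H^0_\mm(H_0)\to H^2_\mm(H_1)$ are subquotients of the total cohomology in degrees $2$, $1$ and $0$ respectively.

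Finally, $H_0$ and $S/I$ have the same $H^1_\mm$ and $H^2_\mm$, they have the same $H^0_\mm$ in degrees $\geq d$, and $H^2_\mm(H_1)_t=H^1(W,\Hc(t))$.
\end{proof}

\subsection{Restriction to a hypersurface}

It remains to control the quotients of $\Hc$ that have cohomology in high degree. We will cut $W$ with a hypersurface on which the whole quotient lives. Its degree must not exceed the degree of the quotient, and a determinant provides such an equation.

\begin{lemma}\label{equation}
Let $\Qc$ be a pure coherent $\Oc_Z$-module of degree $q\geq1$. There is a form $F$ of degree $s=\min\{q,d\}$ that kills $\Qc$ and is a non-zero-divisor on $R$.
\end{lemma}

\begin{proof}
If $d\leq q$, take $F=f_c$. Otherwise choose general linear forms $x,y,z$. Then $x,y$ have no common zero on $Z$, and $x,y,z$ have no common zero on $W$. The map $\pi=(x:y):Z\to\PP^1$ is finite. Since $\Qc$ is pure, $\pi_*\Qc$ is a vector bundle of rank $q$. Multiplication by $z$ defines a map $\pi_*\Qc\to(\pi_*\Qc)(1)$, whose characteristic polynomial is a form $F(x,y,z)$ of degree $q$, monic in $z$. By the Cayley--Hamilton theorem, $F$ kills $\Qc$.

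The map $(x:y:z):W\to\PP^2$ is finite, so every irreducible component of $W$ maps onto $\PP^2$. Thus $F$ vanishes on none of them. As $R$ is Cohen--Macaulay, $F$ is a non-zero-divisor on $R$.
\end{proof}

For such a form $F$, the curve $B=W\cap V(F)$ is a complete intersection of type $(d_1,\ldots,d_{c-1},s)$. The number $\mu$ attached to it in Proposition \ref{curve} satisfies
\begin{equation}\label{mu}
-2\mu=\sigma-d+s-2 .
\end{equation}

\begin{lemma}\label{euler}
The sheaf $\Ec:=\Ic(d)\otimes\Oc_B$ is globally generated, and
$$\deg(\Ec)=\deg(B),\qquad \chi(\Ec)=\mu\deg(B)+s\delta .$$
\end{lemma}

\begin{proof}
Global generation follows from \eqref{syz}. The form $F$ is a non-zero-divisor on $\Oc_W$, hence on $\Ic$. Therefore
\begin{align*}
\chi(\Ic(t)\otimes\Oc_B)&=\chi(\Ic(t))-\chi(\Ic(t-s))\\
&=\chi(\Oc_B(t))-\chi(\Oc_Z(t))+\chi(\Oc_Z(t-s))\\
&=(t+\mu)\deg(B)-s\deg(S/I).
\end{align*}
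We conclude by taking $t=d$, since $d\cdot\deg(B)=s\,d_1\cdots d_c$.
\end{proof}

In other words, $\Ec$ exceeds the lower bound of Proposition \ref{curve}(i) by exactly $s\delta$. We use this twice, first for an extension of $\Ec$ and then for a quotient of $\Ec$.

\begin{proposition}\label{negative}
We have $H^1(W,\Hc(t))=0$ for all $t>\delta+\sigma+d-2$.
\end{proposition}

\begin{proof}
Suppose that $H^1(\Hc(t))\neq0$. Among the quotients $\Qc$ of $\Hc$ with $H^1(\Qc(t))\neq0$, choose one of smallest degree $q$. Necessarily $q\geq1$. Dividing by a subsheaf with finite support does not change $H^1$, so we can take $\Qc$ pure. Let $F$, of degree $s$, be given by Lemma \ref{equation}, and let $B$, $\mu$, $\Ec$ be as above. Then $\Qc$ is an $\Oc_B$-module.

By Serre duality on $B$ there is a non-zero map $\Qc(t)\to\omega_B$. By duality again, its image has non-zero $H^1$. The image thus has degree $q$, by minimality. So the kernel has finite support, and it is zero because $\Qc$ is pure. Proposition \ref{curve}(ii) now gives
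\begin{equation}\label{up}
\chi(\Qc)+tq\leq-\mu q .
\end{equation}

Let $\Zc'$ be the kernel of the surjection $\Zc\to\Hc\to\Qc$, and put $\Gc=\Oc_W^r/\Zc'(d)$. From \eqref{syz} we get an exact sequence $0\to\Qc(d)\to\Gc\to\Ic(d)\to0$. Since $F$ kills $\Qc$ and is a non-zero-divisor on $\Ic$, its restriction
$$0\to\Qc(d)\to\Gc\otimes\Oc_B\to\Ec\to0$$
is still exact. The middle term is globally generated. By Proposition \ref{curve}(i) and Lemma \ref{euler},
$$\chi(\Qc)+dq+\mu\deg(B)+s\delta\geq\mu\,(q+\deg(B)),$$
that is,
\begin{equation}\label{down}
\chi(\Qc)\geq(\mu-d)q-s\delta .
\end{equation}
Combining \eqref{up}, \eqref{down} and \eqref{mu}, we obtain
$$t\leq-2\mu+d+\frac sq\,\delta=\sigma+s-2+\frac sq\,\delta .$$
The result follows because $s\leq d$, $s\leq q$ and $\delta\geq0$.
\end{proof}

Let $\Nc$ be the largest subsheaf of $\Oc_Z$ with finite support. We denote by $C\subset Z$ the Cohen--Macaulay curve with $\Oc_C=\Oc_Z/\Nc$.

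\begin{proposition}\label{positive}
We have $H^0(C,\Oc_C(-t))=0$ for all $t>\delta$.
\end{proposition}

\begin{proof}
A non-zero section of $\Oc_C(-t)$ generates a subsheaf $\Tc(-t)$, where $\Tc\subset\Oc_C$ is pure of some degree $q\geq1$. Apply Lemma \ref{equation} to $\Tc$, and let $F$, $s$, $B$, $\mu$, $\Ec$ be the corresponding data. The sheaf $\Tc(-t)$ is a quotient of $\Oc_B$, so Proposition \ref{curve}(i) gives $\chi(\Tc)\geq(t+\mu)q$.

Let $\widetilde\Tc$ be the preimage of $\Tc$ in $\Oc_Z$. Multiplication by $F$ maps $\widetilde\Tc$ to $\Nc(s)$. Its kernel $\Tc'$ has degree $q$, and
$$\chi(\Tc')\geq\chi(\widetilde\Tc)-\length(\Nc)=\chi(\Tc)\geq(t+\mu)q .$$

Now apply the snake lemma to multiplication by $F$ on $0\to\Ic\to\Oc_W\to\Oc_Z\to0$. It embeds the kernel of $F:\Oc_Z(-s)\to\Oc_Z$ into $\Ic\otimes\Oc_B$. Hence $\Tc'(d-s)$ is a subsheaf of $\Ec$. The quotient is globally generated, so by Proposition \ref{curve}(i) and Lemma \ref{euler},
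$$\mu\deg(B)+s\delta-\chi(\Tc')-(d-s)q\geq\mu\,(\deg(B)-q).$$
The last two displays yield $t\leq\frac sq\,\delta+s-d\leq\delta$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $\kk$ be any field, and let $I\subset S=\kk[X_0,\ldots,X_{c+1}]$ be a homogeneous ideal with $\dim(S/I)=2$, where $c\geq1$. Let $f_1,\ldots,f_c\in I$ be a regular sequence of forms of degrees $d_1,\ldots,d_c$, and assume that $I$ is generated in degree at most $d=d_c$. Define $\sigma$ and $\delta$ by \eqref{notation}. Then
$$\reg(S/I)\leq\max\{\delta,d\}+\sigma+d-2 .$$
Moreover, if $I\neq(f_1,\ldots,f_c)$, then $J:=(f_1,\ldots,f_c):I$ defines a curve of degree $\delta$, and
$$\reg(S/J)\leq\delta+\sigma-1 .$$
\end{theorem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. By Lemma \ref{spectral}, the modules $H^2_\mm(S/I)$ and $H^1_\mm(S/I)$ contribute at most $\sigma$ and $\sigma+d-1$ to the regularity. Both numbers are at most $\sigma+2d-2$. By Lemma \ref{spectral} and Proposition \ref{negative}, $H^0_\mm(S/I)_t$ vanishes as soon as $t$ exceeds both $\sigma+2d-2$ and $\delta+\sigma+d-2$. This proves the first inequality.

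Put $\bar S=S/(f_1,\ldots,f_c)$ and $X=\Proj(\bar S)$, so that $\omega_X=\Oc_X(\sigma-2)$. The module $S/J$ is non-zero and embeds in a sum of shifted copies of $\bar S$. Hence it has dimension two and $H^0_\mm(S/J)=0$. We have $J\bar S=\Hom(S/I,\bar S)$. Since $\Oc_X$ is pure, the associated sheaf is
$$\mathcal{H}om(\Oc_Z,\Oc_X)=\mathcal{H}om(\Oc_C,\Oc_X)=\omega_C(2-\sigma).$$
Its degree is $\deg(S/I)$, so $\deg(S/J)=\delta$. In particular $\delta\geq1$.

As $\bar S$ is Cohen--Macaulay of dimension two, there is an exact sequence
$$0\to H^1_\mm(S/J)_t\to H^1(C,\omega_C(t+2-\sigma))\to H^2_\mm(\bar S)_t\to H^2_\mm(S/J)_t\to0 .$$
Thus $H^2_\mm(S/J)_t=0$ for $t>\sigma-2$. The second term is dual to $H^0(\Oc_C(\sigma-2-t))$, which vanishes for $t>\delta+\sigma-2$ by Proposition \ref{positive}. We conclude that $\reg(S/J)\leq\max\{\sigma,\delta+\sigma-1\}=\delta+\sigma-1$.
\end{proof}

The theorem gives a bound that depends only on the degrees of the generators.

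\begin{corollary}\label{bezout}
Let $I$ be an ideal of codimension $c\geq1$ with $\dim(S/I)=2$, generated by forms of degrees $a_1\geq a_2\geq\cdots\geq a_r$. Then
$$\reg(I)\leq a_1\cdots a_c+(a_1-1)+\sum_{i=1}^c(a_i-1).$$
\end{corollary}

\begin{proof}
We may assume that $\kk$ is infinite. For $i\leq c$, the generators of index at least $i$ generate an ideal of codimension at least $c-i+1$. The same is then true of the forms of degree $a_i$ in $I$. By prime avoidance we can choose successively in $I$ forms of degrees $a_c,a_{c-1},\ldots,a_1$ that make up a regular sequence. Apply Theorem \ref{main} with $d=a_1$, and note that $\max\{\delta,d\}\leq a_1\cdots a_c$.
\end{proof}

\section{Lower bounds}\label{examples}

We now show that the term $\delta$ cannot be improved. In this section $\kk$ is infinite. Our ideals are relatives of those in \cite{Ca04}, \cite{CD03} and \cite{CF05}, and the mechanism is the one used in the last two papers: we add one form to a complete intersection so that the residual ideal needs a generator of high degree.

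Fix integers $d\geq2$, $n\geq1$, $k\geq0$, and an integer $m\geq1$ that is non-zero in $\kk$. Let $d_1,\ldots,d_n\leq d$ be positive multiples of $m$ such that
\begin{equation}\label{socle}
\sum_{i=1}^n(d_i-1)<m\,d^{k+1}.
\end{equation}
Choose distinct non-zero scalars $\lambda_1,\lambda_2,\ldots$ and a general form $\ell(z_1,\ldots,z_n)$ of degree $m$. In $S=\kk[x,y,z_1,\ldots,z_n,u_0,\ldots,u_k]$, let $I'$ be the ideal generated by
\begin{itemize}
\item the forms $f_i=\prod_{j=1}^{d_i/m}(z_i^m-\lambda_ju_0y^{m-1})$ for $1\leq i\leq n$,
\item the form $h=x^{d-1}u_0-y^{d-m}\ell(z)$,
\item the forms $y^{d-1}u_i-u_{i-1}^d$ for $1\leq i\leq k$.
\end{itemize}
Put $I=I'+(u_k^d)$. The radical of $I$ is generated by the $z_i$ and the $u_i$. So $\dim(S/I)=2$, and $I$ has codimension $c=n+k+1$.

\begin{proposition}\label{lower}
Let $\nu=(d-1)d_1\cdots d_n/m$. Then the ideal $I':I$ is not generated in degrees less than $\nu$, and $\reg(S/I)\geq\nu+d-2$.
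\end{proposition}

\begin{proof}
Put $J=I':I=I':u_k^d$ and $J_0=J\cap\kk[x,y]$. Give weight $0$ to $x$ and $y$, weight $1$ to the $z_i$, and weight $md^i$ to $u_i$. All the generators of $I$ are homogeneous for these weights, and hence so is $J$. Therefore $J_0$ is the image of $J$ under the substitution $z=u=0$. For the first assertion it suffices to show that $J_0$ is non-zero and contains no non-zero form of degree less than $\nu$.

Over the field $L=\kk(x,y)$ we can eliminate the $u_i$, and we get
$$(S/I')\otimes_{\kk[x,y]}L=L[z]/(\bar f_1,\ldots,\bar f_n),\qquad \bar f_i=\prod_j\bigl(z_i^m-\lambda_j\theta\,\ell(z)\bigr),$$
where $\theta=(y/x)^{d-1}$. The resultant of the $\bar f_i$ is a polynomial in $\theta$ that does not vanish at $\theta=0$. Since $\theta$ is transcendental over $\kk$, this ring is an Artinian complete intersection of socle degree $\sum_i(d_i-1)$. The image of $u_k^d$ is a form of degree $md^{k+1}$ in $z$, so it is zero by \eqref{socle}. Hence $J_0\neq0$.

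Over an algebraic closure $\bar\kk$, consider the $d_1\cdots d_n$ points $P\in\bar\kk^n$ with $P_i^m\in\{\lambda_1,\ldots,\lambda_{d_i/m}\}$ for all $i$. The $m$-th roots of unity act freely on them by scaling, and forms of degree $m$ separate the orbits. So the general form $\ell$ takes $d_1\cdots d_n/m$ distinct values at these points. For each $P$, the substitution $y=u_0=\cdots=u_k=1$, $z=P$ defines a homomorphism
$$S/I'\to\bar\kk[x]/(x^{d-1}-\ell(P))$$
that sends $u_k^d$ to $1$. If $\varphi$ is a non-zero form in $J_0$, then $\varphi(x,1)$ is thus divisible by $d_1\cdots d_n/m$ pairwise coprime polynomials of degree $d-1$. So $\deg(\varphi)\geq\nu$.

Finally, the syzygies of the given generators of $I$ are generated in degree at most $\max\{\reg(S/I)+2,\,d\}$. Their coefficients of $u_k^d$ generate $J$. Since $\nu\geq1$, it follows that $\reg(S/I)+2-d\geq\nu$.
\end{proof}

\begin{corollary}\label{sharp}
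Let $c\geq2$, let $d_1,\ldots,d_{c-1}$ be any positive integers, and let $d=d_c\geq2$ be larger than $\sum_{i<c}(d_i-1)$. There are an ideal $I$ and a regular sequence of these degrees, satisfying the hypotheses of Theorem \ref{main}, such that $\delta=(d-1)d_1\cdots d_{c-1}$ and
$$\reg(S/I)\geq\delta+d-2,\qquad \reg(S/J)\geq\delta-1 .$$
In particular, if some $d_i$ with $i<c$ is at least $2$, both bounds of Theorem \ref{main} are attained up to the additive term $\sigma$.
\end{corollary}

\begin{proof}
Take $m=1$, $k=0$, $n=c-1$ and $f_c=h$. The forms $f_1,\ldots,f_{c-1}$ define a union of planes, and $h$ vanishes on none of them. So $f_1,\ldots,f_c$ is a regular sequence. The degree of $S/I$ is its rank over $\kk[x,y]$, which is $d_1\cdots d_{c-1}$ by the computation over $L$ in the previous proof. Hence $\delta=\nu$, and Proposition \ref{lower} applies. For the last assertion, note that $\delta\geq2(d-1)\geq d$.
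\end{proof}

\begin{corollary}\label{worst}
For $c,d\geq2$, let $\rho(c,d)$ be the largest value of $\reg(S/I)$ over the ideals $I$ of codimension $c$ that are generated in degree at most $d$ and satisfy $\dim(S/I)=2$. Then
$$\frac{d^c}{8c^3}\leq\rho(c,d)<d^c+(c+1)(d-1).$$
\end{corollary}

\begin{proof}
The upper bound follows from Corollary \ref{bezout}. For the lower bound we apply Proposition \ref{lower} in two ways.

Suppose that $d\leq4c^2$. Let $k\geq0$ be the smallest integer with $d^k\geq c-1$. Then $k\leq c-2$ and $d^k<cd$. Take $m=1$, $n=c-1-k$ and all $d_i=d$. Condition \eqref{socle} holds, and
$$\nu=(d-1)d^{c-1-k}\geq\frac{d^c}{2cd}\geq\frac{d^c}{8c^3}.$$

Suppose that $d>4c^2$. Take $k=0$ and $n=c-1$, choose $m\in\{c-1,c\}$ non-zero in $\kk$, and take all $d_i=m\lfloor d/m\rfloor$. Condition \eqref{socle} holds again, and
$$\nu\geq\frac{(d-c)^c}{c}\geq\frac{d^c}{c}\Bigl(1-\frac{c^2}{d}\Bigr)\geq\frac{3d^c}{4c}.\qedhere$$
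\end{proof}

\subsubsection*{A numerical example}

In $S=\mathbb{C}[x,y,z_1,z_2,u]$, consider the ideal
$$I=\bigl(z_1^3-u^3,\ z_2^3-u^3,\ x^4u-y^4(z_1+2z_2),\ u^5\bigr).$$
The form $z_1+2z_2$ takes nine distinct values on the pairs of cube roots of unity, which is all that we required of $\ell$. The scheme $Z$ is supported on a line and has degree $9$. The first three generators define a curve of degree $45$, so $\delta=36$ and $\sigma=8$. The residual curve consists of $36$ disjoint lines, all of which meet the support of $Z$. Theorem \ref{main} and Proposition \ref{lower} give
$$39\leq\reg(S/I)\leq47,\qquad 35\leq\reg(S/J)\leq43 .$$

\section{Comments and conclusion}

For ideals of dimension two, the regularity is at most the degree of a residual curve plus a linear term, and only the linear term can be improved in general. By \cite{BS87}, the bound of Corollary \ref{bezout} also holds for the degrees in a minimal reverse lexicographic Gr\"obner basis in generic coordinates. It applies in particular to the base ideal of a rational map whose base locus is a curve, and to a Jacobian ideal that defines a curve.

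Some points are not decided by our arguments.
\begin{itemize}
\item The exact linear term in Theorem \ref{main} is not determined. Corollary \ref{sharp} leaves an interval of length $\sigma$.
\item The examples of Corollary \ref{sharp} have a last degree that is large compared with the others. When only a common bound $d$ on the degrees is given, Corollary \ref{worst} determines the worst case up to a factor polynomial in $c$. For $c\geq3$ it does not give the best constant in front of $d^c$.
\item Lemma \ref{spectral} uses that the Koszul homology is supported on a curve. If $\dim(S/I)\geq3$, higher homology modules contribute as well, and the Euler characteristic of a single restriction no longer suffices for our proof.
\end{itemize}

\end{document}
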